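# A short proof of the volume bound for Montesinos links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finlinson and Purcell proved that a hyperbolic Montesinos link has volume at least $v_8(\chi_-(\mathbb G'_\sigma)-1)$, where $\mathbb G'_\sigma$ is a reduced state graph. We give a short proof that treats any number of tangles at once and removes the $-1$. We build a spanning surface one twisted band at a time and read its guts from a planar graph.

## 1. Introduction

We follow the conventions of [FP]. A Montesinos link $K$ is the cyclic sum of rational tangles with slopes $q_1,\dots,q_r\in\mathbb Q\setminus\mathbb Z$. We use only two properties of a *reduced, admissible* diagram of $K$:

- Each tangle is built from one crossing by repeatedly adding a crossing of the same sign at the top or at a side.
- Either all the slopes have the same sign, or $0<|q_i|<1$ for all $i$.

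The $A$-resolution of the tangle of slope $+1$ consists of two vertical arcs. The state graph $\mathbb G_A$ has a vertex for each circle of the all-$A$ resolution and an edge for each crossing. Merging parallel edges gives the connected graph $\mathbb G'_A$, and $\chi_-(\mathbb G'_A)=\max\{-\chi(\mathbb G'_A),0\}$. The graph $\mathbb G'_B$ is defined similarly. Let $v_8\approx3.6638$ be the volume of the regular ideal octahedron.

**Theorem.** *Let $K$ be a hyperbolic Montesinos link with a reduced, admissible diagram with at least three tangles. If at least two tangles are positive, then*
$$\operatorname{vol}(S^3\setminus K)\ \ge\ v_8\,\chi_-(\mathbb G'_A).$$
*If at least two tangles are negative, the same holds with $\mathbb G'_B$.*

### Previous results

For alternating diagrams this bound follows from Lackenby [La] and Agol–Storm–Thurston [AST]. Futer, Kalfagianni and Purcell proved it for $\mathbb G'_A$ when at least three tangles are positive [FKP, Theorems 8.6 and 9.1]. Finlinson and Purcell treated the remaining links and obtained the general bound $v_8(\chi_-(\mathbb G'_\sigma)-1)$, with $\sigma=A$ or $B$ as above [FP, Theorem 1.1].

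Theirs is the only proof of the general bound that I know. It uses the polyhedral decomposition and the theory of essential product disks from the monograph [FKP], followed by a long case analysis for three and four tangles.

### What is new

The Theorem implies [FP, Theorem 1.1] and improves it by $v_8$. The proof uses no result of [FP], [FKP] or [La]. It needs no polyhedral decomposition, no normal surfaces, no classification of product disks, and no cases according to the number of tangles.

The approach comes from Agol's treatment of two-bridge links [A, §7]. He uses plumbed bands and shows that a sufficiently connected Whitehead graph excludes $I$-bundles of negative Euler characteristic. Here we choose the plumbing so that each band changes the Whitehead graph by one elementary move (Lemma 3). We then bound the $I$-bundle by a count (Lemma 4), based on Stallings' fibre product of graphs [S].

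### The external input

Like the earlier proofs, ours uses the characteristic submanifold and the Agol–Storm–Thurston inequality.

Let $F$ be a spanning surface of a hyperbolic link $K$, possibly non-orientable. Let $M$ be the closure of the complement of a regular neighbourhood of $F$, pinched along $K$ so that $K\subset\partial M$. Let $R$ be $\partial M$ minus an open annular neighbourhood of $K$. Then $R$ double covers $F$. Call $F$ *essential* if $R$ is incompressible and boundary-incompressible in the link exterior.

If $F$ is essential, the characteristic submanifold theorem [JS, J] splits $M$ along incompressible annuli and tori into three kinds of pieces: $I$-bundles that meet $R$ in their $\partial I$-subbundles, Seifert fibred pieces, and the *guts*. By [AST, Theorem 9.1],
$$\operatorname{vol}(S^3\setminus K)\ge -v_8\,\chi(\text{guts}).$$
Let $\Sigma$ be the union of the $I$-bundle pieces of negative Euler characteristic. All other pieces outside the guts have $\chi=0$, so
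$$\operatorname{vol}(S^3\setminus K)\ \ge\ v_8\,\bigl(\chi(\Sigma)-\chi(M)\bigr).\tag{1}$$

## 2. The tree of a Montesinos link

Switching all crossings preserves the volume and the two listed properties of the diagram. It negates the slopes and exchanges $A$ with $B$. So we assume from now on that at least two tangles are positive.

Write $[c_0,c_1,\dots,c_k]=c_0-1/[c_1,\dots,c_k]$, with $[c_0]=c_0$. Every rational $q$ has a unique such expansion in integers with $c_j\ge2$ for $j\ge1$, and then $c_0=\lceil q\rceil$. Expand
$$q_i=[c_{i0},c_{i1},\dots,c_{ik_i}],\qquad\text{and put}\qquad e=\sum_i c_{i0}.$$
Positive slopes have $c_{i0}\ge1$ and negative slopes have $c_{i0}=0$. Hence $e\ge2$.

Let $T$ be the star-shaped tree whose centre has weight $e$ and whose $i$th leg has weights $c_{i1},\dots,c_{ik_i}$, read outwards. All weights are at least $2$. Say that $T$ has $n$ vertices, of which $h$ have weight $2$ and $N=n-h$ have weight at least $3$. We will show that
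$$-\chi(\mathbb G'_A)\ \le\ N-1\ \le\ \operatorname{vol}(S^3\setminus K)/v_8 .$$

**Lemma 1.** $-\chi(\mathbb G'_A)\le N-1$.

*Proof.* Let $\beta$ denote the first Betti number of a graph after parallel edges are merged. We must show that $\beta(\mathbb G_A)\le N$.

The $A$-resolution of a positive tangle consists of circles, a west arc and an east arc. Its *network* has a vertex for each of these and an edge for each crossing. The two arcs are the *terminals*. We claim that for slope $q=[c_0,\dots,c_k]$,

> the terminals are at distance $c_0$, and $\beta=\#\{j\ge1: c_j\ge3\}$.

This holds for one crossing, where $q=[1]$. A crossing added at a side changes $q$ to $[c_0+1,c_1,\dots,c_k]$ and adds an edge in series. A crossing added at the top or bottom changes $q$ to
$$q/(q+1)=[1,c_0+1,c_1,\dots,c_k]$$
and adds an edge joining the terminals. This edge raises $\beta$ by one exactly when $c_0\ge2$. The claim follows by induction.

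A negative tangle of slope $[0,c_1,\dots,c_k]$ is a quarter turn of a positive tangle of slope $[c_1,\dots,c_k]$. So its terminals, now a north and a south arc, are at distance $c_1$, and $\beta=\#\{j\ge2:c_j\ge3\}$.

In the whole diagram, one state circle is formed by the east arc of a positive tangle, the west arc of the next positive tangle, and the north and south arcs of the negative tangles between them. Thus $\mathbb G_A$ is obtained by identifying the two terminals in each of the following networks, and joining the results at cut vertices:

- the series connection of the positive networks, whose terminals are at distance $e$;
- each negative network, whose terminals are at distance $c_{i1}$.

Identifying two vertices at distance $d\ge2$ raises $\beta$ by at most one. If $d=2$ it does not raise $\beta$, since two edges become parallel. Summing gives $\beta(\mathbb G_A)\le N$. ∎

A *plumbing on $T$* is a surface with one unknotted band (annulus or Möbius band) for each vertex of $T$. A vertex of weight $w$ gives a band with $w$ half-twists. Adjacent bands are plumbed, that is, Murasugi summed along a square in which they cross. We fix the sense of twisting so that a horizontal strip with $w$ half-twists is bounded by the tangle of slope $w$.

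The next fact is classical; see [BS, Chapter 12] or [Le, §2]. We recall the proof.

**Lemma 2.** *Any plumbing on $T$ whose legs occur in the order $1,\dots,r$ around the central band has boundary $K$.*

*Proof.* A rational tangle is invariant under half-turns about the coordinate axes. So in what follows, neither the side on which a band is plumbed nor the position of the half-twists matters.

We claim that plumbing a leg with weights $c_1,\dots,c_k$ onto a horizontal strip inserts the rational tangle $-1/[c_1,\dots,c_k]$ into the boundary of the strip. The first band, minus the plumbing square, is a strip crossing the given one at right angles. By induction on $k$, this strip and the rest of the leg are bounded by a quarter turn of the tangle $c_1-1/[c_2,\dots,c_k]=[c_1,\dots,c_k]$. (For $k=1$ the tangle is just $c_1$.) A quarter turn takes slope $q$ to $-1/q$, which proves the claim.

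The boundary is therefore the cyclic sum of the integer tangle $e$ and the tangles $q_i-c_{i0}$. Distributing the $e=\sum c_{i0}$ half-twists among these tangles gives $K$. ∎

## 3. The Whitehead graph of a plumbing

Suppose that disjoint properly embedded disks, transverse to $K$, cut $M$ into a ball. The boundary sphere of the ball carries the *Whitehead graph* $W$ (cf. [W]). Its vertices are the two copies of each disk, and its edges are the arcs of $K$.

Call a graph on the sphere *good* if it has no loops, each face is a disk bounded by an embedded cycle, and two distinct faces share at most two vertices and at most one edge.

**Lemma 3.** *If $N\ge1$, then $K$ bounds a plumbing $F$ on $T$ with the following property. The manifold $M$ is a handlebody of genus $n$, and it has a Whitehead graph obtained from a good graph by inserting $2h$ vertices of valence two.*

*Proof.* **Step 1: adding one band.** Suppose we have a surface $F$ and disks cutting its complement $M$ into a ball. A *site* is an arc in $\partial M$ that misses the disks and lies over a properly embedded arc of $F$, on one of its two sides. So a site joins two points of $\partial F$ across a face of $W$.

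Let $\alpha$ be a site, and draw $F$ flat near it, with $\alpha$ on top. At the two ends of $\alpha$, attach to $\partial F$ a thin strip that arches over $\alpha$ and has $w\ge2$ half-twists. This plumbs onto $F$ a band with $w$ half-twists, namely the strip together with the square of $F$ beneath it.

The new complement $M'$ is $M$ minus a tube around the arch. Let $D\subset M'$ be the vertical disk between $\alpha$ and the tube. The tube and a thickening of $D$ together form a ball, which meets $\partial M$ in a disk neighbourhood $U$ of $\alpha$. So cutting $M'$ along $D$ gives back a copy of $M$. Hence $D$ and the old disks cut $M'$ into a ball, and the Whitehead graph changes only in $U$.

In place of $U$ we now see two copies $x,y$ of $D$, and the surface of the tube slit along $D$. Give this surface coordinates $(s,t)\in[0,w]\times[0,2]$. Here $s$ runs along the arch, and $\pi t$ is the angle around it, measured from $D$ in the sense of the twisting. The side $t=2$ is attached to $x$, and the side $t=0$ to $y$. The edges of the strip start at $t=\frac12$ and $t=\frac32$ and turn by $\pi$ per unit of $s$. So they appear as the segments
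$$t-s\in\tfrac12+\mathbb Z .$$

Since $w\ge2$, both segments that start on $s=0$ run to $x$, and both segments that end on $s=w$ come from $y$. The other $w-2$ segments run from $y$ to $x$. Thus the Whitehead graph changes by the following move:

> Insert vertices $x,y$ at the two ends of $\alpha$, and join them by $w-2$ parallel edges ("rungs") along $\alpha$.

```
    |           |             |           |
    |.... α ....|     -->     x===========y      (w-2 rungs)
    |           |             |           |
```

The new strip carries as many disjoint sites as we wish, namely the arcs
$$\{s\}\times[s-\tfrac12,\ s+\tfrac12],\qquad \tfrac12<s<\tfrac32.\tag{2}$$
Each lies over a cross-section of the strip. Its upper end is on the segment $t=s+\frac12$, which is part of the old edge through $x$. Its lower end is on the segment $t=s-\frac12$. That segment is a rung if $w\ge3$, and is part of the old edge through $y$ if $w=2$.

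**Step 2: building $F$.** Root $T$ at a vertex of weight at least $3$. Start with a disk, for which $M$ is a ball, and attach the root band at any site. Attach every other band at a site of the form (2) on its parent. The children of a vertex can be placed in any order, so we can arrange the legs around the central band in the order $1,\dots,r$. By Lemma 2, the resulting surface $F$ has boundary $K$. By Step 1, $n$ disks cut $M$ into a ball, so $M$ is a handlebody of genus $n$.

A band of weight $w$ contributes two vertices of valence $w$ to $W$. So $W$ has exactly $2h$ vertices of valence two. Let $W^\circ$ be the result of erasing them. We show that at every stage, from the root band on,

> $W^\circ$ is good, and every unused site joins two distinct edges of $W^\circ$.

After the root band, $W^\circ$ consists of two vertices joined by $w\ge3$ edges, which is good. Each site joins a rung to an edge that is not a rung.

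At later stages, old edges are at most subdivided, so old sites still join distinct edges. New sites do so by the description following (2).

It remains to check that $W^\circ$ stays good. A band of weight $2$ does not change $W^\circ$. For $w\ge3$ the move is a version of the classical edge insertion of [BG]. Let $\alpha$ cross the face $f$ from the edge $a\ni x$ to the edge $a'\ni y$, and let $g,g'$ be the faces on the other sides of $a,a'$. Since $W^\circ$ is good, $f,g,g'$ are distinct, and the closed faces satisfy $f\cap g=a$ and $f\cap g'=a'$.

The rungs cut $f$ into two outer pieces and $w-3$ bigons. All are bounded by embedded cycles, and no loop is created. Moreover:

- Two pieces of $f$ share only $x$, $y$ and at most one rung.
- The face $g$ meets each outer piece in one half of $a$, and each bigon only in $x$. The same holds for $g'$, $a'$ and $y$.
- Any other old face meets each piece in a subset of its intersection with $f$.
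- Two old faces other than $f$ share the same vertices and edges as before.

So the new graph is good. ∎

## 4. Counting the I-bundle

Let $F$, $M$ and $W$ be as in Lemma 3, and let $R\subset\partial M$ be as in Section 1.

**Lemma 4.** *(a) Each component of $R$ is $\pi_1$-injective in $M$.*

*(b) Let $\Sigma\subset M$ be a compact $I$-bundle that meets $R$ in its $\partial I$-subbundle $Y$. If every component of $\Sigma$ is $\pi_1$-injective and has negative Euler characteristic, then $-\chi(\Sigma)\le h$.*

*Proof.* (a) The lifted disks cut the universal cover $\widetilde M$ into balls, each carrying a copy of $W$. Let $\Lambda$ be the dual tree. The group $\pi_1M$ acts freely on $\Lambda$, and transitively on its vertices.

Call a component of the preimage of $R$ a *sheet*. A sheet is a union of lifted faces of $W$, glued along arcs, and its dual graph maps to $\Lambda$. This map is locally injective, because a face meets each vertex of $W$ at most once. A locally injective map from a connected graph to a tree is injective. So each sheet $R_i$ meets each ball in at most one face, and its dual graph is a subtree $\Lambda_i\subset\Lambda$. In particular sheets are contractible, which proves (a).

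(b) We use a standard fact about surfaces, which holds because no complementary piece is a disk:

> (∗) If $Y_1,\dots,Y_p$ are disjoint, compact, connected, $\pi_1$-injective subsurfaces with $\chi<0$ in a connected surface $S$ with finitely generated $\pi_1$, then $-\sum\chi(Y_j)\le-\chi(S)$.

Let $Y_0$ be a component of $Y$. Let $\widetilde Y_0$ be a component of its preimage in $\widetilde M$, with stabiliser $J\cong\pi_1Y_0$. Then $\widetilde Y_0$ is one end of a component $\widetilde Y_0\times I$ of the preimage of $\Sigma$. Let $R_1$ be the sheet containing $\widetilde Y_0$, and $R_2$ the sheet containing the other end. The group $J$ preserves both sheets. Also $R_1\ne R_2$. Otherwise $R_1/J$, which has the Euler characteristic of $Y_0$, would contain two disjoint $\pi_1$-injective copies of $Y_0$, contrary to (∗).

Choose one representative from each $\pi_1M$-orbit of the ordered pairs $(R_1,R_2)$ that arise in this way. For each representative, put
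$$H=\operatorname{Stab}R_1\cap\operatorname{Stab}R_2,\qquad Z=(\Lambda_1\cap\Lambda_2)/H .$$
The group $H$ is nontrivial, and the axis of any nontrivial element of $H$ lies in both $\Lambda_1$ and $\Lambda_2$. So $\Lambda_1\cap\Lambda_2$ is a nonempty tree. The graph $Z$ and the surface $R_1/H$ are thus both aspherical with fundamental group $H$, so they are homotopy equivalent.

A vertex of $\Lambda_1\cap\Lambda_2$ is a ball in which $R_1$ and $R_2$ appear as distinct faces $f_1,f_2$ of $W$. Label the vertex by $(f_1,f_2)$. Its valence is the number $m(f_1,f_2)$ of vertices of $W$ common to $f_1$ and $f_2$.

*Each label occurs at most once in all the graphs $Z$ together.* Indeed, suppose two balls have the same label. The deck transformation taking the first ball to the second takes the first pair of sheets to the second. The two representatives are then equal, and the transformation lies in $H$.

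In particular the graphs $Z$ are finite. By Lemma 3, two faces share at most two vertices apart from those of valence two. Each of the $2h$ vertices of valence two lies on exactly two faces, so it is counted by two ordered pairs. Therefore
$$-\sum_Z\chi(Z)=\frac12\sum_Z\sum_{z\in Z}\bigl(\operatorname{val}(z)-2\bigr)\le\frac12\sum_{f_1\ne f_2}\max\{m(f_1,f_2)-2,\,0\}\le 2h,$$
where $z$ runs over vertices.

Finally, each component $Y_0$ of $Y$ has a lift $\widetilde Y_0$ whose pair of sheets is a chosen representative. Since $J\le H$, the inclusion $Y_0\subset R$ lifts to a $\pi_1$-injective embedding $Y_0\to R_1/H$. Different components have disjoint images, because they are disjoint in $R$. So (∗) gives
$$-2\chi(\Sigma)=-\chi(Y)\le-\sum\chi(R_1/H)=-\sum_Z\chi(Z)\le2h.\qquad∎$$

## 5. Proof of the Theorem

If $N\le1$, then $\chi_-(\mathbb G'_A)=0$ by Lemma 1, and there is nothing to prove. Suppose $N\ge2$, and take $F$ from Lemma 3.

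The surface $R$ is $\pi_1$-injective in $M$ by Lemma 4(a). It is also $\pi_1$-injective in the neighbourhood of $F$, since it covers $F$. So it is incompressible in the link exterior. A connected two-sided incompressible surface in a hyperbolic link exterior is boundary-incompressible unless it is an annulus. No component of $R$ is an annulus, since $\chi(F)=1-n<0$. Thus $F$ is essential.

We have $\chi(M)=1-n$ by Lemma 3. The $I$-bundle $\Sigma$ in (1) is $\pi_1$-injective because its frontier is incompressible, so $\chi(\Sigma)\ge-h$ by Lemma 4(b). Now (1) and Lemma 1 give
$$\operatorname{vol}(S^3\setminus K)\ \ge\ v_8\,(n-1-h)\ =\ v_8\,(N-1)\ \ge\ v_8\,\chi_-(\mathbb G'_A).\qquad∎$$

**Example.** For the slopes $(\frac23,\frac23,-\frac13)$, the tree has a centre of weight $2$ and three leaves of weight $3$, and $\chi_-(\mathbb G'_A)=2$. The Theorem gives the lower bound $2v_8$, where [FP, Theorem 1.1] gives $v_8$.
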